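\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introprop}[introthm]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
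\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\Mfg}{\mathcal{M}_{\mathrm{fg}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\RGgr}{\mathrm{R}\Gamma^{\mathrm{gr}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Fr}{Fr}
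\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Fit}{Fit}

\title{On the algebraization of formal groups over syntomifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a regular $p$-adic formal scheme of finite type over the Witt vectors of a perfect field. We prove that a formal group on the syntomification of $X$ has a unique algebraization if its Hodge--Tate weights are all positive or all negative. The group may have any dimension and need not be commutative, and the condition on the weights is optimal. This extends Manam's algebraization theorem for the Drinfeld formal group. We also answer Manam's question on formal groups over graded stacks with cohomology of bounded weight.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Coefficients for the syntomic cohomology of a $p$-adic formal scheme $X$ are sheaves on a stack $X^\Syn$, introduced by Drinfeld and Bhatt--Lurie. It is obtained from the filtered prismatization $X^\cN$ by gluing two open copies of the prismatization $X^\Delta$ \cite{Bha}.

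Drinfeld constructed a one-dimensional formal group $\hG^{\mathrm{Dr}}$ on $\Zp^\Delta$. He conjectured that it has an \emph{algebraization}, meaning a smooth affine group scheme with connected fibers which completes to it, compatible with the one given by $z_1+z_2+(q-1)z_1z_2$ on the $q$-de Rham prism \cite[Conjecture 2.12.4]{Dri}. Manam extended $\hG^{\mathrm{Dr}}$ to $\Zp^\Syn$, where its cotangent bundle is $\cO\{1\}$, and proved the conjecture by algebraizing this extension \cite[Corollary 4.8, Theorem 5.6]{Man}. Lurie has given a second proof \cite{Lur}.

These results concern one formal group. Our first theorem shows that the only relevant feature of that group is a sign. By the \emph{weights} of a formal group or smooth group scheme on $X^\Syn$ we mean the Hodge--Tate weights of its cotangent bundle at the identity, normalized so that $\cO\{1\}$ has weight $1$.

\begin{introthm}[Theorem \ref{thm:main}]\label{A}
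Let $X$ be a $p$-adic formal scheme which is either
\begin{enumerate}
\item regular and locally of finite type over $W(\kappa)$, with $\kappa$ a perfect field of characteristic $p$, or
\item smooth over a perfectoid ring which is $p$-torsionfree or of characteristic $p$.
\end{enumerate}
Completion at the identity is an equivalence from the category of smooth affine group schemes on $X^\Syn$ with connected fibers and positive weights to the category of formal groups on $X^\Syn$ with positive weights. The same holds for negative weights.
\end{introthm}

There is no restriction on the dimension of the groups, and they need not be commutative. We also show that every homomorphism from such a formal group to an affine group scheme extends uniquely to the algebraization.

\begin{remark}
For $X=\Spf\Zp$ and $\hG=\hG^{\mathrm{Dr}}$, the existence statement is Manam's theorem. The uniqueness statement imposes no compatibility with the $q$-de Rham prism. It shows that the algebraizations of Manam and Lurie agree over all of $\Zp^\Syn$, which is left as an expectation in the introduction of \cite{Man}.
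\end{remark}

One might hope that it is enough to exclude the weight $0$, or that $X$ could be arbitrary. Both statements are false.

\begin{introprop}[Examples \ref{ex:mixed} and \ref{ex:big}]\label{B}
Let $\Sigma$ be a set of integers. Every formal group on $\Fp^\Syn$ with weights in $\Sigma$ is algebraizable if and only if $\Sigma\subseteq\mathbb Z_{>0}$ or $\Sigma\subseteq\mathbb Z_{<0}$. Moreover, there is a quasisyntomic ring $S$ and a one-dimensional formal group of weight $1$ on $S^\Syn$ which is not algebraizable.
\end{introprop}

We do not know whether the first statement remains true with $\Zp$ in place of $\Fp$.

Manam's proof starts from a construction that makes sense for a one-dimensional formal group $\hG$ over any stack $X\to B\Gm$ whose graded cohomology $\RGgr(X)$ has bounded weights. It produces a map $\hG^\aff\to G^\aff$ over the relative spectrum of $\RGgr(X)$, where $G^\aff$ is the relative spectrum of $\RGgr(\hG)$. Manam asks whether $G^\aff$ is always locally an affine line with completion $\hG^\aff$ \cite[Question 3.26]{Man}. Our second theorem says that it is.

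\begin{introthm}[Corollary \ref{cor:kunneth}, Theorem \ref{thm:graded}]\label{C}
Let $X$ be a stack over $\mathbb Z$, and let $\hG$ be a one-dimensional commutative formal group on $X$ with cotangent bundle $\omega$. Suppose that $\RG(X,\omega^n)=0$ for $n\gg0$. Then $G^\aff$ is a smooth affine group scheme, its underlying pointed scheme is fppf-locally $(\bA^1,0)$, and its completion at the identity is $\hG^\aff$. Its formation commutes with pullback between stacks satisfying the hypothesis.
\end{introthm}

\begin{remark}
Both proofs have the same outline. A Frobenius twist of $\hG$ can be algebraized directly. The kernel of Frobenius on $\hG$ is unipotent, and this lets us algebraize the relative Frobenius morphism as a finite flat cover. The group structure is needed for the second step: Theorem \ref{C} fails for formal discs (Example \ref{ex:disc}).

Two ideas are taken from \cite{Man}: to work modulo powers of $(p,v_1)$, and to recover polynomial functions as a limit of jets in a category where weights force the limit to be small. Drinfeld had already observed that the Frobenius pullback of $\hG^{\mathrm{Dr}}$ is algebraizable \cite[\S2.12]{Dri}. The vanishing results of Section \ref{sec:weights} adapt arguments of Bhatt--Mathew \cite{BM} to arbitrary coefficients. Related vanishing and affineness results appear in \cite[\S6]{Bha}, \cite[\S3.5]{BL} and \cite{Sah}.
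\end{remark}

\subsection*{Organization}
In Section \ref{sec:weights} we show that a tower of complexes on $X^\Syn$ has limit zero if its weights tend to infinity. Sections \ref{sec:unique} and \ref{sec:exist} prove the uniqueness and existence parts of Theorem \ref{A}. Section \ref{sec:graded} proves Theorem \ref{C} and uses no prismatic input. Section \ref{sec:examples} contains the counterexamples.

\subsection*{Conventions}
A \emph{formal disc} over a stack is a pointed formal scheme which is locally the completion of an affine space at the origin. A \emph{formal group} is a group object in formal discs. We write $\fm$ for the ideal of the marked section of a pointed scheme or formal disc. Connected fibers are always geometrically connected.

We write $\cD(-)$ for the derived $\infty$-category, and ``sheaf'' means quasi-coherent sheaf. Limits of complexes are derived, and for a complex $M$ the symbol $M/x$ denotes a cone. The word ``degree'' refers to an internal grading, unless it is qualified by ``cohomological''. We write qrsp for quasiregular semiperfectoid. Cotangent complexes are $p$-completed.

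\section{Weights on the syntomification}\label{sec:weights}

\begin{recollection}[{\cite[\S\S5.5, 6.1]{Bha}, \cite[\S\S6.11--6.12]{GM}}]
Let $S$ be a qrsp ring which is $p$-torsionfree or of characteristic $p$. Its prism $(\Delta_S,I)$ is $p$-torsionfree and carries the Nygaard filtration $\cN^i=\phi^{-1}(I^i)$, with $\cN^i=\Delta_S$ for $i\le0$. We have
\[ S^\cN=\Spf(\cR_S)/\Gm,\qquad \cR_S=\bigoplus_{i\in\mathbb Z}\cN^it^{-i},\qquad\deg t=-1, \]
for the $(p,I)$-adic topology. Let $\cL$ be the line bundle with a generator in degree $-1$, so that $t$ is a map $\cL\to\cO$.

Choose a perfectoid ring mapping to $S$ and a generator $\xi$ of its ideal $\cN^1$. Put $d=\phi(\xi)$, which generates $I$, and $u=\xi t^{-1}$. If $S$ itself is perfectoid, then $\cR_S=\Delta_S[u,t]/(ut-\xi)$. The loci $t\neq0$ and $u\ne0$ are disjoint open copies $j_\dR$ and $j_\HT$ of $\Spf\Delta_S$. The second identification is induced by $\phi$, and $j_\HT^*\cL=I$. Gluing the two copies gives $S^\Syn$. The line bundle $\cO\{1\}$ on $S^\Syn$ pulls back to $\cL\otimes\Delta_S\{1\}$, and $I/p\cong\Delta_S\{1-p\}/p$.

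The functor $(-)^\cN$ takes the \v Cech nerve of a quasisyntomic cover to the \v Cech nerve of a flat cover.
\end{recollection}

\begin{lemma}\label{lem:frob}
Let $i\geq0$ and $x\in\cN^i$, and write $\phi(x)=d^iy$. Then $(xt^{-i})^p\equiv yu^{pi}$ modulo $p\cR_S$.
\end{lemma}
\begin{proof}
As $\phi$ lifts Frobenius, $x^p-y\xi^{pi}=pz$ for some $z\in\Delta_S$. Applying $\phi$ gives $p\phi(z)=d^{pi}(y^p-\phi(y))=-pd^{pi}\delta(y)$. Hence $z\in\cN^{pi}$.
\end{proof}

\begin{construction}
The rule $d\mapsto u^p$ defines a map $\theta\colon(I\otimes\cL^{-p})/p\to\cO/p$. It is independent of $\xi$, as one sees by taking $x$ in Lemma \ref{lem:frob} to be another choice of $\xi$. The map $t^p\theta$ is the inclusion of $I$ modulo $p$.

The ideal $\fa=(p,t\theta)$ restricts to $(p,I)$ along both $j_\dR$ and $j_\HT$. It therefore descends to an ideal of definition on the syntomification; this is the ideal $(p,v_1)$. On $\Zp^\cN$ the sequence $p,t\theta$ is regular. We write $\cK$ for the perfect complex $\cO/\fa$ on $\Zp^\Syn$ and for its pullbacks.
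\end{construction}

Recall that a quasisyntomic ring $R$ is \emph{$F$-smooth} \cite[\S1.2]{BM} if, for every $j$, the Nygaard filtration on $\Delta_R\{j\}$ is complete and the fiber of $\phi\colon\gr^j_\cN\Delta_R\to\overline\Delta_R\{j\}$ has $p$-complete Tor-amplitude in cohomological degrees $\ge j+2$. Regular noetherian rings and smooth algebras over perfectoid rings are $F$-smooth \cite[\S4]{BM}.

\begin{definition}
A $p$-complete ring $R$, $p$-torsionfree or of characteristic $p$, is \emph{admissible} if it is $F$-smooth, the module $\Omega^1_{R/pR}$ is finitely generated, and $R$ has a quasisyntomic cover by a perfectoid ring.
\end{definition}

\begin{lemma}\label{lem:adm}
For $X$ as in Theorem \ref{A}, the affine opens $\Spf R$ with $R$ admissible form a basis of $X$.
\end{lemma}
\begin{proof}
A connected regular $X$ is flat over $\Zp$ or killed by $p$, so only the perfectoid cover needs an argument. In case (2), adjoin all $p$-power roots of \'etale coordinates.

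In case (1), choose regular parameters $z_1,\dots,z_n$ at a closed point $x$. The map $W(\kappa)[z]\to R$ is unramified at $x$. After shrinking we may thus write $R=P/(f)$, with $P$ the $p$-completion of an \'etale $W(\kappa)[z]$-algebra and $(f,z)=(p,z)$ at $x$. Give $P$ the Frobenius lift $z_i\mapsto z_i^p$. Then $\delta(f)$ is a unit at $x$, and we invert it. The $p$-completion of $R[z^{1/p^\infty}]$ is $W((P/p)_{\mathrm{perf}})/(f)$, which is perfectoid by \cite[Theorem 3.10]{BS}.
\end{proof}

From now until Theorem \ref{thm:main} we fix an admissible ring $R$ and a perfectoid cover $R\to S$. Let $S^\bullet$ be its \v Cech nerve, and put $\cR^\bullet=\cR_{S^\bullet}$. An object $M\in\cD(R^\cN)$ is a complete cartesian graded module $M^\bullet$ over $\cR^\bullet$. We write $\Gamma(M)=\Tot M^\bullet$. This is a graded complex whose degree $a$ part is $\RG(R^\cN,M\otimes\cL^a)$.

\begin{definition}
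An object $M$ of $\cD(R^\cN)$ or $\cD(R^\Syn)$ has \emph{weights $\ge n$} if $M^0/u$ is concentrated in degrees $\le-n$. It has \emph{weights $\le n$} if $M^0/t$ is concentrated in degrees $\geq-n$.
\end{definition}

Note that $\cR^0/u=S[t]$ and $\cR^0/t=S[u]$. For a vector bundle these conditions are therefore the corresponding bounds on the Hodge--Tate weights, which are the negatives of the degrees of $M^0/(u,t)$.

\begin{recollection}\label{rec:gr}
The complex $\gr^j\Delta_R=\gr^j_\cN\Delta_R$ is unchanged by Breuil--Kisin twists. It has a finite functorial filtration with graded pieces of the form $\wedge^iL_R[-i]$ and $\wedge^iL_R[-i-1]$ \cite[\S5.5]{BL}. We need three consequences.
\begin{enumerate}
\item For any complex $Q$ of modules over the derived ring $R/p$, we have
\[ Q\otimes_R\gr^j\Delta_R\simeq\Tot(Q\otimes_R\gr^j\Delta_{S^\bullet}). \]
This is flat descent for $\wedge^iL$ \cite[Theorem 3.1]{BMS}, whose proof allows coefficients.
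\item There is $c$ with $\gr^j\Delta_R\in\cD^{\le c}$ for all $j$. Indeed, choose $R^n\to L_R$ with cone $Q[1]$, where $Q$ is connective. Then $\wedge^iL_R[-i]$ is filtered by the complexes $\wedge^a(R^n)\otimes\Gamma^{i-a}(Q)[-a]$ with $a\le n$, where $\Gamma^{i-a}$ is the derived divided power.
\item There is $N$ such that
\[ C_j=\cofib\big(\theta\colon\gr^{j-p}\Delta_R/p\to\gr^j\Delta_R/p\big) \]
vanishes for $j>N$. Indeed, $\phi$ takes $\theta$ to a unit of Hodge--Tate cohomology. So $F$-smoothness gives $C_j\in\cD^{\ge j-p}$, while (2) gives $C_j\in\cD^{\le c}$.
\end{enumerate}
\end{recollection}

\begin{lemma}\label{lem:gen}
\begin{enumerate}
\item The functor $\Gamma$ has finite cohomological dimension on sheaves killed by $(p,I)$. Hence it commutes with colimits of complexes whose cohomology sheaves are killed by a fixed power of $(p,I)$.
\item If $\Gamma(M\{b\})=0$ for all $b$, then $M=0$. Equivalently, the line bundles $\cL^a\{b\}$ generate $\cD(R^\cN)$ as a localizing subcategory.
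\end{enumerate}
\end{lemma}
\begin{proof}
The ring $\cR^\bullet/(p,t)$ is nonnegatively graded, with degree $0$ part $S^\bullet/p$. Let $P$ be a module over $\cO/(p,t)$ with $P^0$ concentrated in degrees $\ge k$. Its degree $k$ part is cartesian over $S^\bullet/p$, so it descends to some $Q_k\in\cD(R/p)$. The resulting map $Q_k\otimes_R\cL^{-k}/t\to P$ has cofiber in degrees $>k$. Iterating, we get an exhaustive filtration of $P$, finite in each degree, with graded pieces
\begin{equation}\label{eq:cells}
Q_i\otimes_R\cL^{-i}/t\qquad(i\ge k).
\end{equation}
If $P$ is connective then so are the $Q_i$, and Recollection \ref{rec:gr} gives $\Gamma(P)\in\cD^{\le c}$.

(1) A sheaf $\cF$ killed by $(p,t)$ is the union of subsheaves which are bounded below in degree: take the largest subsheaf contained in $\cF^0_{\geq k}$, and let $k\to-\infty$. Hence $\Gamma(\cF)\in\cD^{\le c}$.

Now let $\cF$ be killed by $(p,I)$. The kernel and cokernel of $\cF\to\cF[1/t]$ are unions of iterated extensions of sheaves killed by $(p,t)$. Write $\cF[1/t]=j_{\dR*}\mathcal G$. Each graded piece of $\Gamma(\cF[1/t])$ is $\RG(R^\Delta,\mathcal G)$, which is also the degree $0$ part of $\Gamma(j_{\HT*}\mathcal G)$. Since $j_{\HT*}\mathcal G$ is killed by $(p,t)$, this proves (1).

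(2) Suppose first only that $\Gamma(M)=0$. Let $P$ be the pushforward of $\cO/(p,t)$ from $S^\cN$, so that $P^0=\cR^1/(p,t)$ is nonnegatively graded. By \eqref{eq:cells} and (1) we have $\Gamma(M\otimes P)=0$. That is, $M^0/(p,t)=0$.

If $\Gamma(M\{b\})=0$ for all $b$, it follows that $M/p=j_{\dR*}M'$ with $\RG(R^\Delta,M'\{b\})=0$ for all $b$. Modulo $p$, the bundle $j_\HT^*\cL=I$ is a Breuil--Kisin twist, so $\Gamma(j_{\HT*}M')=0$. By the previous paragraph $t$ is invertible on $j_{\HT*}M'$. This means that $M'/I=0$. Thus $M'=0$ and $M=0$.
\end{proof}

\begin{proposition}\label{prop:vanish}
Let $M\in\cD(R^\cN)$. If $M$ has weights $\ge n$, then $\Gamma(M/(p,\theta))$ is concentrated in degrees $\le N-n$. If $M$ has weights $\le-n$, then $\Gamma(M/(p,t))$ is concentrated in degrees $\ge n$.
\end{proposition}
\begin{proof}
The second statement holds before totalization, since $\cR^\bullet/t$ is nonnegatively graded.

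For the first, consider the cosimplicial ideals $\cI_j=\bigoplus_i\cN^{\max(i,j)}t^{-i}$ of $\cR^\bullet$. We have $\cI_j=\cR^\bullet$ for $j\le0$ and $\cR^\bullet/\cI_1=S^\bullet[t]$. Also $\cI_j/\cI_{j+1}=\gr^j\Delta_{S^\bullet}[t]$, with generators in degree $j$. For arbitrary $M$, put
\[ F^j(M)=\Tot\Big(\cofib\big(\theta\colon(I\otimes\cL^{-p}\otimes\cI_{j-p})/p\to\cI_j/p\big)\otimes_{\cR^\bullet}M^\bullet\Big), \]
so that $F^0(M)=\Gamma(M/(p,\theta))$. The module $M^\bullet\otimes_{\cR^\bullet}S^\bullet[t]$ descends to a graded $R[t]$-module $M_\dR$, whose base change to $S$ is $M^0/u$. By Recollection \ref{rec:gr}(1),
\begin{equation}\label{eq:Fj}
F^j(M)/F^{j+1}(M)\simeq C_j\otimes_RM_\dR,\quad\text{with degrees raised by }j.
\end{equation}

We claim that $F^{N+1}=0$. By \eqref{eq:Fj}, the tower $F^j(M)$ is constant for $j>N$. For $M=\cL^a\{b\}$ its limit is zero, because the Nygaard filtrations on the twists of $\Delta_R$ are complete. So $F^{N+1}$ kills these line bundles. It also commutes with colimits, since $F^0$ does by Lemma \ref{lem:gen}(1) and $F^0/F^{N+1}$ does by \eqref{eq:Fj}. The claim follows from Lemma \ref{lem:gen}(2).

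Thus $F^0(M)$ is an iterated extension of the complexes \eqref{eq:Fj} for $0\le j\le N$. If $M$ has weights $\geq n$, then $M_\dR$ lies in degrees $\le-n$, and we conclude.
\end{proof}

\begin{proposition}\label{prop:tower}
Let $(K_n)$ be a tower in $\cD(R^\Syn)$ and $n_0$ an integer. If each $K_n$ has weights $\ge n-n_0$, or if each $K_n$ has weights $\le n_0-n$, then $\lim_nK_n=0$.
\end{proposition}
\begin{proof}
By completeness it suffices to show that $\lim_n(K_n\otimes\cK)=0$. Let $\pi\colon R^\cN\to R^\Syn$ and $j\colon R^\Delta\to R^\Syn$ be the natural maps. By the gluing description of $R^\Syn$, any $M$ is the fiber of the difference of the two restriction maps $\pi_*\pi^*M\to j_*j^*M$.

Consider the first case. Put $L=I\otimes\cL^{-p}$, which has weight $-p$. For $K\in\cD(R^\Syn)$ there is a fiber sequence
\[ K'=(\pi^*K\otimes L)/(p,t)\xrightarrow{\ \theta\ }\pi^*(K\otimes\cK)\to K''=\pi^*K/(p,\theta). \]
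Here $j_\dR^*K'=0$ and $j_\HT^*K''=0$. We therefore obtain a functorial fiber sequence
\[ \pi_*\fib\big(K'\to K'[1/\theta]\big)\to K\otimes\cK\to\pi_*K''. \]
The complex $\fib(K'\to K'[1/\theta])$ is a colimit of iterated extensions of shifts of $(\pi^*K\otimes L^{-k})/(t,p,\theta)$ for $k\ge0$.

Suppose that $K$ has weights $\ge n$. Then so do all the complexes $(\pi^*K\otimes L^{-k})/t$. By Proposition \ref{prop:vanish} and Lemma \ref{lem:gen}(1), the functor $\Gamma(-\{b\})$ takes both $K''$ and $\fib(K'\to K'[1/\theta])$ to complexes in degrees $\le N-n-b$. Now let $K$ run through the tower. By Lemma \ref{lem:gen}(2), both resulting towers on $R^\cN$ have limit zero. As $\pi_*$ commutes with limits, the first case follows.

In the second case, exchange $t$ and $\theta$. This gives a fiber sequence
\[ \pi_*\fib\big(K'\to K'[1/t]\big)\to K\otimes\cK\to\pi_*\big(\pi^*K/(p,t)\big),\qquad K'=(\pi^*K\otimes\cL)/(p,\theta). \]
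The fiber on the left is built in the same way from $(\pi^*K\otimes\cL^{-k})/(\theta,p,t)$ for $k\geq0$. We conclude by the second statement of Proposition \ref{prop:vanish}.
\end{proof}

\section{Uniqueness of algebraizations}\label{sec:unique}

An \emph{algebraization} of a formal disc $\hY$ is a pointed smooth affine scheme $Y$ with connected fibers, together with an identification of its completion with $\hY$. We do not ask for a group structure, since it will turn out to be automatic.

\begin{lemma}\label{lem:sep}
Let $Y$ be an algebraization of a formal disc over a ring $B$.
\begin{enumerate}
\item We have $\bigcap_n\fm^n=0$ in $\cO(Y)$.
\item Suppose that $B$ and $Y$ are graded, that $B$ lies in degrees $\le0$, and that $\fm/\fm^2$ is generated in negative degrees. Then $\fm^n$ lies in degrees $\le-n$, and $\cO(Y)$ is the ring of finite sums of homogeneous functions on $\hY$.
\end{enumerate}
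\end{lemma}
\begin{proof}
(1) The modules $\cO(Y)$ and $\cO(Y)/\fm^n$ are flat, so we may descend to a noetherian subring of $B$. By Krull's theorem a function in the intersection vanishes on a neighborhood of the section. This neighborhood contains the generic point of every fiber, and hence every associated point of $Y$.

(2) Each $\fm^n/\fm^{n+1}$ lies in degrees $\le-n$. By (1) the same is true of $\fm^n$. So in any given degree the map $\cO(Y)\to\cO(Y)/\fm^n$ is bijective for $n\gg0$.
\end{proof}

By (1), algebraizations have no nontrivial automorphisms. They therefore form an fpqc sheaf of sets, as in \cite[\S2.12.2]{Dri}.

For $r\ge1$, let $\cX_r\subset R^\Syn$ be the closed substack defined by $\fa^r$. We now fix the positive sign. Except in Proposition \ref{prop:twist}, where we treat both signs, the negative case is obtained by exchanging $u$ and $t$ and reversing all gradings.

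Put $B_r=\cR^0/(\fa^r,u)=S[t]/(p^r)$, a ring in degrees $\le0$. We will use the following observation:
\begin{equation}\label{eq:points}
\text{every point of $\cX_r$ lifts to $\Spec B_r$.}
\end{equation}
Indeed, a point with $u\ne0$ is glued to a point with $t\neq0$, and there $u=0$.

Call a sheaf $\cF$ on $\cX_r$ \emph{bounded} if it has weights $\geq n$ for some $n$. This means that $u\colon\cF^0_{j-1}\to\cF^0_j$ is bijective for $j\gg0$. The bounded sheaves are closed under kernels and cokernels. They include all finitely presented sheaves, since $u$ is bijective on $\cR^0$ in large degrees.

\begin{proposition}\label{prop:gaga}
Let $Y$ be an algebraization of a formal disc $\hY$ over $\cX_r$ with positive weights.
\begin{enumerate}
\item For bounded $\cF$ we have $\cF\otimes\cO_Y\simeq\lim_n\cF\otimes\cO_Y/\fm^n$ in $\cD(\cX_r)$.
\item If $Z$ is affine over $\cX_r$, every map $\hY\to Z$ extends uniquely to $Y$. In particular, $Y$ is the only algebraization of $\hY$.
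\item A closed substack of $Y$ which does not meet the section is empty.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The kernel and cokernel of $u$ on $\cF^0$ are $B_r$-modules which are bounded above in degree. Since $\fm^n$ is flat, the kernel and cokernel of $u$ on $(\cF\otimes\fm^n)^0$ are obtained from them by tensoring with $\fm^n_{B_r}$. By Lemma \ref{lem:sep}(2), the sheaf $\cF\otimes\fm^n$ has weights $\ge n-n_0$ for a constant $n_0$. Pushforward from $\cX_r$ to $R^\Syn$ is conservative and commutes with limits. So $\lim_n\cF\otimes\fm^n=0$ by Proposition \ref{prop:tower}.

(2) By (1), $\cO_Y$ is the limit of the $\cO_Y/\fm^n$ in the category of sheaves of algebras on $\cX_r$.

(3) Over $B_r$ the substack is defined by a homogeneous ideal $\mathfrak f$ with $\mathfrak f+\fm=(1)$. Since $\fm$ lies in negative degrees, $1\in\mathfrak f$. Now apply \eqref{eq:points}.
\end{proof}

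\section{Existence of algebraizations}\label{sec:exist}

We first algebraize a Frobenius twist over $\cX_1$. We then remove the twist, and finally lift to each $\cX_r$.

The first step takes place on a nodal curve, a variant of the $F$-zip stack of \cite[\S8.1]{GM}. For a ring $T$, put $\cT=T[a,b]/(ab)$ with $\deg a=1$ and $\deg b=-1$. The loci $a\ne0$ and $b\neq0$ in $\Spec(\cT)/\Gm$ are copies of $\Spec T$. The next lemma is a weighted deformation to the normal cone.

\begin{lemma}\label{lem:node}
Let $\hY$ be a graded formal disc over $\cT$ whose cotangent module is generated in negative degrees.
\begin{enumerate}
\item The restriction of $\hY$ to the branch $a=0$ has a unique graded algebraization.
\item Every algebraization $H$ of $\hY|_{a\ne0}$ has a canonical extension to a graded algebraization of $\hY$, compatible with base change in $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
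Working locally on $T$, choose homogeneous coordinates $y_i$ of degrees $-w_i<0$. For (1), take $T[b][y]$ and use Lemma \ref{lem:sep}(2).

For (2), consider the finite sums of homogeneous functions on $\hY$. Let $A$ be the ring of those whose restriction to $a\ne0$ lies in $\cO(H)[a^{\pm1}]$. The functions $x_i=a^{w_i}y_i$ are coordinates on the completion of $H$. Since $\cO(H)$ is dense in $T[[x]]$, we may change the $y_i$ by multiples of $a$ to arrange that $x_i\in\cO(H)$. Let $\Fil^n\subseteq\cO(H)$ consist of the functions of order $\ge n$ when $x_i$ is given order $w_i$. Then
\[ A=\Big(\bigoplus_{n\in\mathbb Z}\Fil^n\cdot a^{-n}\Big)\times_{T[y]}T[b][y]. \]

Choose $h\in1+\fm_H$ such that $\cO(H)[1/h]$ is \'etale over $T[x]$ and the $x_i$ generate $\fm_H[1/h]$. Then $\Fil^n[1/h]$ is generated by the monomials in $x$ of order $\ge n$. By flatness,
\[ A[1/h]=\cO(H)[1/h]\otimes_{T[x]}\cT[y],\qquad A[1/a]=\cO(H)[a^{\pm1}]. \]
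Since $h-1\in aA$, these two opens cover $\Spec A$. Thus $\Spec A$ is smooth, its completion is $\hY$, and its formation commutes with base change. Its fibers are connected, being fibers of $H$ or of $A/a=T[b][y]$.
\end{proof}

Write $\Fr$ for the absolute Frobenius of a stack of characteristic $p$. Pullback along $\Fr$ multiplies weights by $p$.

\begin{proposition}\label{prop:twist}
Let $\hG$ be a formal disc over $\cX_1$ with positive weights, or with negative weights. Then $(\Fr^2)^*\hG$ has an algebraization.
\end{proposition}
\begin{proof}
Let $S'$ be a term of $S^\bullet$, and put $T=\Delta_{S'}/(p,I)$. Reducing the Rees algebra $\bigoplus_iI^{\max(i,0)}t^{-i}$ modulo $(p,I)$ gives $\cT$, with $a=dt^{-1}$ and $b=t$. There are natural maps
\[ \cR_{S'}/\fa\xrightarrow{\ \phi\ }\cT\xrightarrow{\ \psi\ }\cR_{S'}/\fa. \]
The first is graded and is induced by the filtered Frobenius. The second multiplies degrees by $p$. It is $T$-linear, and sends $a\mapsto u^p$ and $b\mapsto t^p$; it is independent of $\xi$ because $\theta$ is. By Lemma \ref{lem:frob}, $\psi\phi$ is the Frobenius.

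Let $\hG_T$ be the common restriction of $\hG$ along $j_\dR$ and $j_\HT$, and put $\hY=\phi^*\hG$. The definitions give
\[ \hY|_{a\ne0}=\hG_T,\qquad\hY|_{b\ne0}=\Fr^*\hG_T. \]
They also give, for any graded scheme $Z$ over $\cT$,
\begin{equation}\label{eq:glue}
j_\dR^*\psi^*Z=Z|_{b\ne0},\qquad j_\HT^*\psi^*Z=\Fr^*(Z|_{a\neq0}).
\end{equation}

Suppose that the weights are positive. Lemma \ref{lem:node}(1), restricted to $b\ne0$, gives an algebraization $H$ of $\Fr^*\hG_T$. Apply Lemma \ref{lem:node}(2) to $\Fr^*\hY$ and $H$. We obtain an algebraization $Z$ of $\Fr^*\hY$ with $Z|_{a\ne0}=H$. By the uniqueness in Lemma \ref{lem:node}(1), we also have $Z|_{b\neq0}=\Fr^*H$. Thus $\psi^*Z$ is an algebraization of $(\Fr^2)^*\hG$, and its two restrictions \eqref{eq:glue} are both $\Fr^*H$. The construction is natural in $S'$, so it descends to $\cX_1$.

Suppose that the weights are negative, and use Lemma \ref{lem:node} with the branches exchanged. Part (1) gives an algebraization $H$ of $\hG_T$. Part (2) extends $\Fr^*H$ from $b\ne0$ to an algebraization $Z$ of $\hY$, with $Z|_{a\neq0}=H$. As before $\psi^*Z$ descends, now to an algebraization of $\Fr^*\hG$. Pull it back once more.
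\end{proof}

The next step is the only one which uses the group structure.

\begin{proposition}\label{prop:untwist}
Let $\hG$ be a formal group over $\cX_1$ with positive weights. If $\Fr^*\hG$ has an algebraization, then so does $\hG$.
\end{proposition}
\begin{proof}
Let $H$ be an algebraization of $\Fr^*\hG$, and assume as we may that $\hG$ has constant dimension $g$. The relative Frobenius $\hG\to\Fr^*\hG$ is a torsor under its kernel $K$, which is finite locally free of rank $p^g$. The algebra $\fu=\cO_K^\vee$ is the restricted enveloping algebra of $\mathfrak g=\operatorname{Lie}\hG$ \cite[Expos\'e VII$_{\mathrm A}$, \S7]{SGA}. In particular, $\mathfrak g$ generates its augmentation ideal $\fu_+$.

We claim that $\fu_+$ is nilpotent. Over $B_1$, the module $\mathfrak g$ is generated in positive degrees, while $\fu$ is bounded above in degree. So $\fu_+^n$ has zero image over $B_1$ for some $n$. By \eqref{eq:points}, the finitely generated ideal $\fu_+^n$ then has zero image in every fiber of $\fu$. On an affine flat cover of $\cX_1$ it thus lies in $\mathfrak n\fu$ for a nilpotent ideal $\mathfrak n$ of the base. This proves the claim.

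It follows that the submodules $\fu_+^i\cO_K$ form a finite filtration of the regular representation of $K$. The group $K$ acts trivially on the graded pieces $\cF_i$. These sheaves are of finite type. They are also bounded, since $\fu_+^i\cO_K$ is the image of a map of vector bundles.

Put $E_n=\cO_{\hG}/\fm_H^n\cO_{\hG}$. This is the sheaf on $\Spec\cO_H/\fm_H^n$ associated with the Frobenius torsor and the regular representation. The torsor is flat over $\cX_1$, so forming associated sheaves is exact. Hence the tower $(E_n)$ has a finite filtration by $\cO_H$-submodules, with graded pieces $(\cF_i\otimes\cO_H/\fm_H^n)$. Put
\[ A=\lim_nE_n\in\cD(\cX_1). \]
By Proposition \ref{prop:gaga}(1), $A$ has a finite filtration with graded pieces $\cF_i\otimes\cO_H$. So $A$ is a sheaf of finite $\cO_H$-algebras. Checking on graded pieces, we also find that $A\otimes^L_{\cO_H}\cO_H/\fm_H^n\simeq E_n$.

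Each $E_n$ is locally free of rank $p^g$ over $\cO_H/\fm_H^n$. Fitting ideals commute with base change, so
\[ \Fit_{p^g-1}(A)\subseteq\bigcap_n\fm_H^n,\qquad\Fit_{p^g}(A)+\fm_H=\cO_H. \]
The first Fitting ideal is zero by Lemma \ref{lem:sep}(1), and the second is the unit ideal by Proposition \ref{prop:gaga}(3). Thus $A$ is locally free of rank $p^g$ over $\cO_H$ \cite[Tag 07ZD]{Stacks}.

Let $G=\Spec A$. It is flat and finitely presented over $\cX_1$. The preimage of the section of $H$ is $K$, whose support is the identity section, and the completion of $G$ along it is $\hG$. The nonsmooth locus of $G$ therefore has closed image in $H$ which misses the section. It is empty by Proposition \ref{prop:gaga}(3). Finally, every connected component of a geometric fiber of $G$ surjects onto the fiber of $H$, and so contains the identity. Hence $G$ has connected fibers.
\end{proof}

\begin{proposition}\label{prop:lift}
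Let $\hY$ be a formal disc over $\cX_r$ with positive weights. If its restriction to $\cX_1$ has an algebraization $\Spec A_1$, then $\hY$ has an algebraization.
\end{proposition}
\begin{proof}
For a sheaf $\cF$ on $\cX_r$, put $\Phi(\cF)=\lim_n\cF\otimes\cO_{\hY}/\fm^n$. This functor takes short exact sequences to fiber sequences. The sheaves $\fa^i/\fa^{i+1}$ are bounded, so Proposition \ref{prop:gaga}(1) gives $\Phi(\fa^i/\fa^{i+1})=\fa^i/\fa^{i+1}\otimes A_1$.

Thus $A=\Phi(\cO)$ is a sheaf of algebras, filtered by the subsheaves $\Phi(\fa^i)$ with these graded pieces. We have $\fa^iA\subseteq\Phi(\fa^i)$, and $\fa^iA$ surjects onto the $i$th graded piece. By descending induction, $\fa^iA=\Phi(\fa^i)$. Hence $A/\fa A=A_1$ and $\gr_\fa A=\gr_\fa\cO\otimes A_1$.

The local flatness criterion for the nilpotent ideal $\fa$ shows that $A$ is flat. So $A$ is smooth with connected fibers, because $A_1$ is. The maps $A/\fm_A^n\to\cO_{\hY}/\fm^n$ are isomorphisms modulo $\fa$ between flat modules, and hence are isomorphisms.
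\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be as in Theorem \ref{A}, or let $X=\Spf R$ with $R$ admissible. Let $\hG$ be a formal group on $X^\Syn$ whose weights are all positive or all negative. Then $\hG$ has a unique algebraization $G$, and the group structure of $\hG$ extends uniquely to $G$. Every homomorphism from $\hG$ to an affine group scheme over $X^\Syn$ extends uniquely to $G$.
\end{theorem}
\begin{proof}
Since the assertions include uniqueness, Lemma \ref{lem:adm} reduces us to $X=\Spf R$ with $R$ admissible. Proposition \ref{prop:twist}, followed by two applications of Proposition \ref{prop:untwist}, gives an algebraization over $\cX_1$. Proposition \ref{prop:lift} gives one over each $\cX_r$. These are unique by Proposition \ref{prop:gaga}(2), so they are compatible and define $G$ over $R^\Syn=\operatorname{colim}_r\cX_r$.

Apply Proposition \ref{prop:gaga}(2) to the powers of $G$. This shows that multiplication, inversion and homomorphisms extend uniquely, and that the identities between them continue to hold.
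\end{proof}

Theorem \ref{A} follows: existence gives essential surjectivity, and the last assertion gives full faithfulness.

\section{Graded stacks of bounded weight}\label{sec:graded}

In this section $X$ is any stack over $\mathbb Z$, and $\hG$ is a one-dimensional commutative formal group on $X$ with cotangent bundle $\omega$. We follow the notation of \cite[\S3]{Man}. Thus $\RGgr(-)$ is the graded derived ring with weight $j$ part $\RG(-,\omega^j)$, and we put
\[ \Lambda=\RGgr(X),\qquad E=\RGgr(\hG). \]
Over $\Spec_{B\Gm}\Lambda$ we have $G^\aff=\Spec_{B\Gm}E$ and the formal group $\hG^\aff$. The infinitesimal neighborhoods of the identity in $\hG^\aff$ are the relative spectra of the rings $\RGgr(\cO_{\hG}/\fm^n)$.

Fix $N\geq1$, and assume that $\Lambda$ vanishes in weights $>N$. The $\fm$-adic filtration then shows that
\begin{equation}\label{eq:lift}
\text{every map $\omega^j\to\fm^j/\fm^{j+N+1}$ lifts uniquely to a map $\omega^j\to\fm^j$.}
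\end{equation}

Over $\mathbb Z$ there is no Frobenius. We replace it with the following algebraic form of James periodicity.

\begin{construction}
Put $e=(N+1)!$ and $m=e^{N+2}$. Let $\ell=z(1+\eta)$ be the logarithm of the universal formal group law. Modulo $z^{N+1}$, the series $e\eta$ is integral. For $1\le i\le N$, the coefficient $\binom mi$ is divisible by $e^{N+1}$. It follows that $\ell^m$ is integral modulo $z^{m+N+1}$, and that
\begin{equation}\label{eq:james}
\ell^m\equiv z^m\pmod{e,\ z^{m+N+1}}.
\end{equation}
The logarithm does not depend on the coordinate, and $\Mfg$ is flat over $\mathbb Z$. So $e\ell$ and $\ell^m$ define maps $\omega\to\fm/\fm^{N+2}$ and $\omega^m\to\fm^m/\fm^{m+N+1}$ over $\Mfg$. By \eqref{eq:lift}, over $X$ they lift uniquely to maps
\[ \lambda\colon\omega\to\fm,\qquad w\colon\omega^m\to\fm^m,\qquad\text{with }\lambda^m=e^mw. \]

Let $\hV$ be the completion of $\Spec_X\operatorname{Sym}(\omega^m)$ at its zero section. Then $w\colon\hG\to\hV$ is finite locally free of degree $m$. Put $\cE=w_*\cO_{\hG}$, and let $\cC\subseteq\cD(\hV)$ be the thick subcategory generated by the powers of $\omega$.
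\end{construction}

For a prime $p$, let $v_1$ be the section of $\omega^{p-1}/p$ defined over $\Mfg$ by $\partial^p=v_1\partial$, where $\partial$ is an invariant vector field. Over $X$ it is nilpotent, by the bound on the weights.

\begin{proposition}\label{prop:thick}
\begin{enumerate}
\item The map $\alpha=(\lambda^i)\colon\bigoplus_{0\le i<m}\omega^i\to\cE$ of bundles on $\hV$ admits a map $\beta$ in the other direction with $\alpha\beta$ and $\beta\alpha$ equal to $e^{m(m-1)/2}$.
\item For each prime $p\mid e$, the complex $\cE/(p,v_1)$ is an iterated extension of $m$ objects of the form $\omega^i/(p,v_1)$.
\item The bundle $\cE$ lies in $\cC$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The determinant of $\alpha$ is a section of a line bundle $D$ on $\hV$. On the zero section, $D$ is canonically trivial and $\alpha$ is triangular with diagonal entries $e^i$. Since $\RG(X,\omega^{mk})=0$ for $k\geq1$, sections of $D$ extend uniquely from the zero section. Thus $\det\alpha$ is $e^{m(m-1)/2}$ times a generator of $D$. Take $\beta$ to be the adjugate.

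(2) Work on the derived reduction of $X$ modulo $p$, which satisfies the same bound on the weights. Put $q=p^{N+2}$, so that $q\mid m$ and $q>N$. The Frobenius twist $\hG^{(q)}$ has cotangent bundle $\omega^q$. Since the $\omega^{qk}$ with $k\geq 1$ have no cohomology, $\hG^{(q)}$ has a unique coordinate $y$ inducing the identity of $\omega^q$.

Pull $y$ back to $\hG$. By \eqref{eq:james}, both $w$ and $y^{m/q}$ lift the map $z^m\colon\omega^m\to\fm^m/\fm^{m+N+1}$, which is defined over $\Mfg\otimes\Fp$. So they agree by \eqref{eq:lift}. That is, $w$ is the relative Frobenius $\hG\to\hG^{(q)}$ followed by $y\mapsto y^{m/q}$.

Over the locus $p=v_1=0$ in $\Mfg$, the restricted enveloping algebra of the universal group is locally $\cO[\partial]/(\partial^p)$. Filter its regular representation by powers of $\partial$. As in the proof of Proposition \ref{prop:untwist}, the pushforward of $\cO$ along the relative Frobenius becomes an iterated extension of $\cO,\omega,\dots,\omega^{p-1}$. The same applies to each Frobenius twist. Hence the pushforward of $\cO$ to $\hG^{(q)}$ is an iterated extension of $q$ powers of $\omega$. Pull this back to the derived locus $p=v_1=0$ in $X$. Pushing forward along $y\mapsto y^{m/q}$ takes each power of $\omega$ to a sum of $m/q$ of them, which proves (2).

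(3) Since $v_1$ is nilpotent, $\cE/p$ is a retract of $\cE/(p,v_1^k)$ for some $k$. By (2), it lies in $\cC$ for each $p\mid e$. So every power of $e$ acts invertibly on $\cE$ in the Verdier quotient $\cD(\hV)/\cC$. By (1), some power of $e$ acts by zero there. Hence $\cE\in\cC$.
\end{proof}

\begin{corollary}\label{cor:kunneth}
The ring $E$ is a perfect module over $\Lambda[w]$, and $E/w^n\simeq\RGgr(\cO_{\hG}/\fm^{mn})$. The maps $E^{\otimes_\Lambda n}\to\RGgr(\hG^n)$ are equivalences. If $X'\to X$ is a map and $\Lambda'=\RGgr(X')$ is also bounded above in weight, then $E\otimes_\Lambda\Lambda'\simeq\RGgr(\hG_{X'})$.
\end{corollary}
\begin{proof}
In each weight, only finitely many powers of $w$ contribute to $\RGgr(\hV)$. Thus $\RGgr(\hV)=\Lambda[w]$, and likewise for the powers of $\hV$ and for $\hV_{X'}$. So the functor $\RGgr$ takes $\cC$ to perfect $\Lambda[w]$-modules. It commutes with external tensor products and with base change to $X'$ on the generators of $\cC$, and hence on all of $\cC$. Apply this to $\cE$.
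\end{proof}

In particular, $G^\aff$ is a commutative group stack. This K\"unneth formula is the statement of \cite[Lemma 3.24]{Man}; Example \ref{ex:disc} explains why we have given a separate proof.

\begin{theorem}\label{thm:graded}
The group $G^\aff$ is smooth and affine over $\Spec_{B\Gm}\Lambda$, with completion $\hG^\aff$. As a pointed scheme it is fppf-locally $(\bA^1,0)$.
\end{theorem}
\begin{proof}
Let $R$ now be any ring with a map $\Spec R\to\Spec_{B\Gm}\Lambda$, over which $\omega$ is trivialized. The pullback $G$ of $G^\aff$ is the spectrum of a derived $R[w]$-algebra $A$, obtained from $E$ by base change. By Corollary \ref{cor:kunneth}, $A$ is perfect over $R[w]$, and $A/w^n=\cO(\hG^\aff_R)/\fm^{mn}$.

\emph{Flatness.} We claim that $A$ is locally free of rank $m$ over $R[w]$. It suffices to check this when $R=\kappa$ is an algebraically closed field. If $e$ is invertible in $\kappa$, Proposition \ref{prop:thick}(1) gives
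\begin{equation}\label{eq:rational}
A=\bigoplus_{0\leq i<m}\lambda^i\kappa[w]=\kappa[\lambda].
\end{equation}
Otherwise $\kappa$ has characteristic $p\mid e$. The finite-dimensional complex $C=\kappa/(p,v_1)$ is nonzero, since $v_1$ is nilpotent. By Proposition \ref{prop:thick}(2), $A\otimes_\kappa C$ is an iterated extension of $m$ copies of $\kappa[w]\otimes_\kappa C$. So each derived fiber of $A$ over $\bA^1_\kappa$ has total dimension at most $m$. Its Euler characteristic is $m$, as we see at $w=0$. Thus no fiber has odd cohomology, and $A$ is a sum of shifts of free $\kappa[w]$-modules. Looking again at $w=0$ shows that all the shifts are zero. This proves the claim.

\emph{The fibers.} We now know that $G$ is a flat, finitely presented affine group scheme with completion $\hG_R^\aff$. In particular it is smooth. Each component of a geometric fiber $G_\kappa$ surjects onto $\bA^1$ under $w$, and $w$ vanishes only at the identity. So $G_\kappa$ is connected, and is $\Ga$ or $\Gm$. The group $\Gm$ is excluded by \eqref{eq:rational} if $e$ is invertible, and by the vanishing of $v_1$ otherwise. Hence $G_\kappa\cong\bA^1$, with $w=z^m$ for a coordinate $z$ of derivative $1$ at the identity. There is only one function $z$ with $z^m=w$ and derivative $1$. It equals $\lambda/e$ if $e$ is invertible.

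\emph{Local triviality.} This description of the fibers is a constructible condition. So we may descend $(G,w,\lambda)$ and assume that $R$ is finitely generated over $\mathbb Z$. Let $\overline R=R_{\mathrm{red}}$. Let $\widetilde R$ be its normalization in a finite reduced extension of its total ring of fractions over which $z$ is defined. Since $z^m=w$ and $A\otimes_R\widetilde R$ is normal, $z$ lies in $A\otimes_R\widetilde R$.

The $R$-module $A$ is projective, so it has a dual basis $(f_i,f_i^*)$. Write $z=\sum_ic_if_i$, a finite sum with $c_i=f_i^*(z)\in\widetilde R$. By the uniqueness of $z$, the value of $c_i$ at a geometric point depends only on the image of that point in $\Spec R$. So the subring $R_1=\overline R[(c_i)_i]$ is finite and radicial over $\overline R$. Moreover $R_1[1/e]=\overline R[1/e]$, since $z=\lambda/e$ after inverting $e$.

We claim that for each $c\in R_1$ there is $n$ with $(U-c)^n\in\overline R[U]$. It suffices to prove this after localizing at each prime $p\mid e$, and then to multiply the exponents. After localizing, $p^aR_1\subseteq\overline R$ for some $a$. Also $c^{p^b}\in\overline R+pR_1$ for some $b$, since $R_1$ is finite and radicial. Hence $c^{p^{a+b}}\in\overline R$. Take $n=p^{2a+b}$. For each $i$, either $p^{a+b}$ divides $i$ or $p^a$ divides $\binom ni$, and the claim follows.

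Choose monic polynomials $P_i\in R[U_i]$ lifting $(U_i-c_i)^{n_i}$. The ring $R'=R[(U_i)_i]/((P_i)_i)$ is finite free over $R$, and $U_i=c_i$ at each of its geometric points. The function $\sum_iU_if_i$ thus restricts to $z$ on every geometric fiber of $G_{R'}$. A fiberwise isomorphism between flat, finitely presented schemes is an isomorphism, so $G_{R'}\cong\bA^1_{R'}$. A translation makes this isomorphism pointed.
\end{proof}

\section{Counterexamples}\label{sec:examples}

The first two examples, together with Theorem \ref{A}, prove Proposition \ref{B}.

\begin{example}[Weights of both signs]\label{ex:mixed}
Let $F$ be the formal group law of height $2$ over $\Zp$ with logarithm $\sum_ix^{p^{2i}}/p^i$. Write $F_c(x,y)=c^{-1}F(cx,cy)$. For $a\ge1$ the logarithm of $F_{p^a}$ is integral, so $F_{p^a}\cong\widehat{\mathbb G}_a$.

Let $a,b\geq1$. Over $\Fp^\cN=\Spf(\Zp[u,t]/(ut-p))/\Gm$, consider the formal group $F_{u^a}\times F_{t^b}$. Its weights are $a$ and $-b$. It restricts to $F_{p^a}\times F$ on $t\ne0$ and to $F\times F_{p^b}$ on $u\neq0$. Both are isomorphic to $F\times\widehat{\mathbb G}_a$, so we may glue them to get a formal group on $\Fp^\Syn$.

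An algebraization of this group would give a smooth connected affine group over $\overline{\mathbb F}_p$ with completion $F\times\widehat{\mathbb G}_a$. Such a group is commutative, and is therefore the product of a torus and a unipotent group. The $p$-divisible part of its completion is then of multiplicative type, whereas $F$ has height $2$. So there is no algebraization. For the same reason the constant formal group $F$, which has weight $0$, is not algebraizable.
\end{example}

\begin{example}[A base without finiteness]\label{ex:big}
Let
\[ S=\Fp[x_1^{1/p^\infty},x_2^{1/p^\infty},\dots]/(x_1,x_2,\dots). \]
This ring is qrsp, with $\Delta_S=A_{\mathrm{crys}}(S)$. The elements $\ell_i=\log[1+x_i]$ satisfy $\phi(\ell_i)=p\ell_i$, so their divided powers $\gamma_n(\ell_i)$ are sections of $\cO\{n\}$ on $S^\Syn$. Sending the $i$th Hazewinkel generator to $v_i=\gamma_{p^i-1}(\ell_i)$ defines a $p$-typical formal group of weight $1$ on $S^\Syn$.

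Over $\Delta_S/p$, the coefficients of its $p$-series generate the ideal $(v_1,v_2,\dots)$. This ideal is not finitely generated. Indeed, killing the $x_j$ for $j\neq i$, along with their roots, kills all the generators except $v_i$, and $v_i$ still has nonzero leading term $\gamma_{p^i-1}(x_i)$. But an algebraization would descend to a noetherian subring of $\Delta_S/p$, and the ideal would then be finitely generated.
\end{example}

\begin{example}[Formal discs]\label{ex:disc}
Let $X=B(\Ga^\sharp\rtimes\Gm)$ over $\Fp$, with the action of $\Gm$ chosen so that sheaves on $X$ are graded vector spaces with a locally nilpotent operator $D$ of degree $-p$. Then $\RGgr(X)$ lies in weights $0$ and $p$. The ring $\Fp[[z]]$, with $\deg z=-1$ and $D=z^{p+1}\partial_z$, defines a formal disc $\hY$ over $X$. By Lemma \ref{lem:sep}(2), an algebraization of $\hY$ would have coordinate ring $\Fp[z]$. But $D^nz=z^{np+1}$, so $D$ is not locally nilpotent on this ring. Thus $\hY$ has no algebraization.

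The K\"unneth formula also fails for $\hY$. Under the symmetric monoidal equivalence between $\cD(X)$ and graded $\RGgr(X)$-modules, $\RGgr(\hY)$ corresponds to the local cohomology of the $\Fp[D]$-module $\Fp[z]$ at $(D)$. This has nonzero $H^1$, so its tensor square has nonzero $H^2$. On the other hand, $\RGgr(\hY\times\hY)$ corresponds to the local cohomology of $\Fp[z_1,z_2]$ at $(D)$, which has no $H^2$. So Corollary \ref{cor:kunneth} does not follow from the weight bound and the graded pieces of the $\fm$-adic filtration alone.
\end{example}

\begin{thebibliography}{Stacks}

\bibitem[Bha]{Bha} B.~Bhatt, \emph{Prismatic $F$-gauges}, lecture notes, Princeton University, 2022.

\bibitem[BL]{BL} B.~Bhatt and J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem[BM]{BM} B.~Bhatt and A.~Mathew, \emph{Syntomic complexes and $p$-adic \'etale Tate twists}, Forum Math. Pi \textbf{11} (2023), e1.

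\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{129} (2019), 199--310.

\bibitem[BS]{BS} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022), 1135--1275.

\bibitem[Dri]{Dri} V.~Drinfeld, \emph{A $1$-dimensional formal group over the prismatization of $\Spf\Zp$}, arXiv:2107.11466.

\bibitem[GM]{GM} Z.~Gardner and K.~Madapusi, \emph{An algebraicity conjecture of Drinfeld and the moduli of $p$-divisible groups}, arXiv:2412.10226.

\bibitem[Lur]{Lur} J.~Lurie, \emph{On the prismatization of the field with one element}, recorded lecture, 2024.

\bibitem[Man]{Man} D.~Manam, \emph{On the Drinfeld formal group}, arXiv:2403.02555.

\bibitem[Sah]{Sah} S.~Sahai, \emph{De Rham affineness of the Nygaard filtered prismatization in positive characteristic}, arXiv:2512.19348.

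\bibitem[SGA3]{SGA} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes I}, Lecture Notes in Math. 151, Springer, 1970.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
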